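\documentclass[12pt,letterpaper]{amsart}
\usepackage{amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\nn}{\mathbf{n}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\hh}{\mathfrak{h}}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\title[Exterior coils approximate every elastic reflection law]{Magnetic confinement by exterior coils approximates every elastic reflection law}
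\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine which kinetic boundary conditions are limits of magnetic confinement. For the three-dimensional relativistic Vlasov--Maxwell system (RVM) in a bounded domain, they are exactly the reflection laws, deterministic or random, that preserve position, speed and the Liouville flux. Each of them is obtained from the vacuum fields of steady currents flowing outside the vessel. In particular, Zhang's conjecture on specular reflection holds in three dimensions for such fields, with strong convergence of the distribution function. Diffuse reflection and bounce-back are magnetic limits as well.
\end{abstract}

\maketitle

\section{Introduction}\label{Intro}

A hot plasma is kept off the wall of its vessel by magnetic fields. In kinetic theory these fields are often replaced by a boundary condition, most commonly specular reflection. Zhang \cite{Z} conjectured that this is justified, in the sense that specular reflection is the limit of a strong magnetic field concentrated near the wall. She proved weak convergence for the 1.5D RVM on an interval, with the field $Nb(Nx)$, and asked about higher dimensions and stronger convergence. That fields of a similar kind keep particles away from the wall is shown in \cite{CCM,NNS,JSW} for plasmas in cylinders, slabs and annuli, and in \cite{Ma} for a single particle in a toroidal domain.

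Two further questions decide whether the boundary condition really models confinement. The first concerns the source of the field. The field $Nb(Nx)$ has a curl of size $N^2$, so it needs a prescribed current flowing through the region that the particles visit. A field made by coils outside the vessel is curl-free inside. A curl-free tangential field that depends only on the distance to a flat wall is constant, so the mechanism of \cite{Z} is not available for coils. Laboratory devices use multipole fields instead, which leak through their cusps \cite{LM}. Can a vacuum field produce specular reflection at all? The second question is whether magnetic confinement singles out specular reflection, and if it does not, which boundary conditions it can produce.

We answer both questions in three dimensions, for large data and without symmetry. Let $\Omega\subset\R^3$ be a bounded $C^2$ domain with connected exterior and outward normal $\nn$, and fix $T>0$. With $\la v\ra=\sqrt{1+|v|^2}$ and $\hat v=v/\la v\ra$, the system is
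\begin{gather}
\partial_tf+\hat v\cdot\nabla_xf+(E+\hat v\times B+\hat v\times B_{ext})\cdot\nabla_vf=0,\qquad x\in\Omega,\ v\in\R^3,\label{Vlasov}\\
\partial_tE=\curl B-j,\qquad \partial_tB=-\curl E,\qquad x\in\R^3.\label{Maxwell}
\end{gather}
Here $\rho=\int f\,dv$ and $j=\int\hat vf\,dv$ are extended by zero. As in \cite{W}, the wall is transparent to the fields. The initial data satisfy
\begin{equation}\label{data}
0\le f_0\in L^\infty,\quad \la v\ra f_0\in L^1,\quad E_0,B_0\in L^2(\R^3),\quad \dv E_0=\rho_0,\quad \dv B_0=0 .
\end{equation}
The material wall absorbs every particle that reaches it, so any reflection is due to the fields.

Fix an open ball $\mathcal O$ at positive distance from $\Omega$, and let $\Gamma(x)=1/(4\pi|x|)$. A \emph{coil field} is a Biot--Savart field
\[
B_{ext}=\curl(\Gamma*J),\qquad J\in C_c^\infty(\mathcal O;\R^3),\quad \dv J=0 .
\]
It is smooth, divergence-free and curl-free near $\overline\Omega$. The total field $(E,B+B_{ext})$ solves Maxwell's equations with the current $j+J$.

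Let $\Sigma_\pm=\{(x,v)\in\partial\Omega\times\R^3:\pm v\cdot\nn>0\}$, with the flux measure $d\sigma=|\hat v\cdot\nn|\,dv\,dS$, and let $\gamma_\pm f$ be the traces of $f$. We study boundary conditions of the form
\begin{equation}\label{BC}
\gamma_-f=K\gamma_+f .
\end{equation}
A \emph{wall law} is a weak-$*$ continuous linear map $K:L^\infty(\Sigma_+)\to L^\infty(\Sigma_-)$ that conserves particles: $Kg\in L^1$ and $\int Kg\,d\sigma=\int g\,d\sigma$ for $g\in C_c(\Sigma_+)$. It is not assumed to be local in $x$. We call $K$ \emph{elastic} if
\begin{equation}\label{elastic}
K\ge0,\qquad K1=1,\qquad \int\psi(x,|v|)\,Kg\,d\sigma=\int\psi(x,|v|)\,g\,d\sigma
\end{equation}
for all $g\in L^\infty$ and all continuous $\psi$ with compact support. An elastic law is \emph{deterministic} if $Kg=g\circ S^{-1}$ for a bijection $S:\Sigma_+\to\Sigma_-$ that preserves $\sigma$, $x$ and $|v|$. Specular reflection and bounce-back, $v\mapsto-v$, are deterministic. The diffuse law
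\[
Kg(x,v)=\frac1\pi\int_{|\omega|=1,\ \omega\cdot\nn>0}g(x,|v|\omega)\,\omega\cdot\nn\,d\omega
\]
is elastic. So is its mixture with specular reflection, for any accommodation coefficient depending on $x$ and $|v|$.

We say that a sequence $B_{ext,N}\in C^\infty(\overline\Omega)$ \emph{produces} $K$ if $B_{ext,N}\to0$ locally uniformly in $\Omega$ and the following holds. Take any data \eqref{data}, and any weak solutions $(f^N,E^N,B^N)$ with these data, external fields $B_{ext,N}$ and an absorbing wall (Definition \ref{Dweak}). Then every limit point in $C([0,T];L^2_{weak})$ is a weak solution with the same data, no external field, and the boundary condition \eqref{BC}. Limit points always exist, by Lemma \ref{compact}.

\begin{theorem}\label{main}
For a wall law $K$ the following are equivalent.
\begin{enumerate}
\item[(a)] $K$ is elastic.
\item[(b)] $K$ is produced by a sequence of coil fields.
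\item[(c)] $K$ is produced by some sequence of smooth static fields.
\end{enumerate}
In this case the mass absorbed by the material wall tends to zero. If $K$ is deterministic, in particular if it is specular reflection, then along every weakly convergent subsequence $f^N\to f$ strongly in $C([0,T];L^q(\Omega\times\R^3))$ for all $1\le q<\infty$.
\end{theorem}

The coils do not depend on the initial data. No reciprocity is required of $K$, and different speeds may be reflected by unrelated laws. For the diffuse law, the theorem derives an irreversible boundary condition from the reversible equations \eqref{Vlasov}--\eqref{Maxwell}, with the self-consistent field retained and with no randomness in the wall.

The closest classification that we know is due to Plakhov \cite{P} and to Angel, Burdzy and Sheffield \cite{ABS}. They show that in planar billiards every reversible measure-preserving reflection kernel is a limit of rough mirrors. Those results concern one encounter of a free ray with a wall whose shape can be chosen at will. Here the field must be harmonic in the whole vessel, and the particles interact and return to the wall repeatedly.

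Sections \ref{Setup} and \ref{Bounds} contain the definitions and the standard compactness. In Section \ref{Layers} we give up the constraint $\dv B_{ext}=0$ and show that rapidly oscillating gradient fields form specular mirrors and can permute the incoming directions arbitrarily. In Section \ref{Coils} we restore the constraint. The magnetic charges are collected at points and pushed out of the vessel along thin tubes, which in three dimensions few particles hit. Section \ref{Random} passes from deterministic to random laws, and Section \ref{Proof} proves Theorem \ref{main}. The appendix proves a lemma on the linear Vlasov equation.

The theorem is qualitative. The currents come from a Runge approximation, and we obtain neither a bound on them nor a rate of convergence. We also make no claim that the limit solution is unique.

\section{Setup}\label{Setup}

Let $d(x)=\dist(x,\partial\Omega)$ for $x\in\overline\Omega$. Each half-space $\{\pm v_3>0\}$ is parametrized by
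\[
(p,r)=((v_1,v_2),|v|)\in\cC:=\{(p,r):|p|<r\},\qquad |\hat v_3|\,dv=r\la r\ra^{-1}dp\,dr .
\]
Fix rotations $O(x)\in SO(3)$ with $O(x)e_3=\nn(x)$, continuous on an open subset of $\partial\Omega$ of full measure. They identify both $\Sigma_+$ and $\Sigma_-$ with $\Sigma:=\partial\Omega\times\cC$, and specular reflection becomes the identity. Subscripts $\pm$ denote the restrictions of a function to the two half-spaces, or to $\Sigma_\pm$, in these coordinates. Norms on $\Sigma$ refer to $\sigma$. For a wall law $K$, we write $K^*$ for the operator on $L^1(\Sigma)$ whose adjoint is $K$.

For a force $F$ with $\dv_vF=0$ we put $\cL_F=\partial_t+\hat v\cdot\nabla_x+F\cdot\nabla_v$.

\begin{lemma}\label{trace}
Let $h$ be bounded and $\cL_Fh=q$, where $F,q\in L^1_{loc}([0,T]\times\overline\Omega\times\R^3)$. There are unique $\gamma_\pm h\in L^\infty((0,T)\times\Sigma)$, with values between $\inf h$ and $\sup h$, such that
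\begin{equation}\label{Green}
\int(h\,\cL_F\alpha+q\alpha)=\Big[\int h\alpha\,dx\,dv\Big]_0^T+\int_0^T\!\!\int_\Sigma(\gamma_+h\,\alpha_+-\gamma_-h\,\alpha_-)\,d\sigma\,dt
\end{equation}
for all Lipschitz $\alpha$ with bounded support.
\end{lemma}

\begin{proof}
The equation makes $h$ weak-$*$ continuous in time. Test it with $\alpha\min(1,d/\delta)$, and take a weak-$*$ limit of $\delta^{-1}\int_0^\delta h(t,x-s\nn,v)\,ds$ as $\delta\to0$.
\end{proof}

The energy is $\mathcal E(t)=\int\la v\ra f\,dx\,dv+\frac12\int_{\R^3}(|E|^2+|B|^2)\,dx$.

\begin{definition}\label{Dweak}
A \emph{solution of size $\Lambda$} is a distributional solution $(f,E,B)\in C([0,T];L^2_{weak})$ of \eqref{Vlasov}--\eqref{Maxwell} whose initial value satisfies \eqref{data}, with $0\le f\le\Lambda$ and $\mathcal E(t)\le\Lambda$. No boundary condition is included.

It satisfies \eqref{BC} if $\int a\,\gamma_-f\,dt=K\int a\,\gamma_+f\,dt$ for all $a\in L^1(0,T)$. The wall is \emph{absorbing} if $\gamma_-f=0$.

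A \emph{weak solution} is a solution of some size such that $\mathcal E(t)\le\mathcal E(0)$ and $\|f(t)\|_q\le\|f_0\|_q$ for all $t$ and all $1\le q\le\infty$.
\end{definition}

Weak solutions with an absorbing wall exist for all data \eqref{data}. This is proved for $B_{ext}=0$ by Weber \cite{W}, following \cite{DL,G}. His construction is unaffected by the force $\hat v\times B_{ext}$, which is bounded, Lipschitz, divergence-free in $v$ and orthogonal to $v$. Existence enters our proofs only in the implication (c)$\Rightarrow$(a).

A \emph{product test function} is $\alpha=a(t)\beta(x,v)$ with $a\in C_c^\infty(0,T)$ and $\beta\in C_c^\infty(\R^6)$. For any solution we set
\[
\cT_\alpha=\int_0^T\!\!\int_{\Omega\times\R^3}f\,\cL_F\alpha,\qquad F=E+\hat v\times B .
\]
The external field does not appear in $\cT_\alpha$. When $B_{ext}=0$, formula \eqref{Green} gives
\begin{equation}\label{Ttrace}
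\cT_\alpha=\int_0^T\!\!\int_\Sigma(\gamma_+f\,\alpha_+-\gamma_-f\,\alpha_-)\,d\sigma\,dt .
\end{equation}
Constants may always depend on $\Omega$ and $T$.

\section{Bounds and Weak Limits}\label{Bounds}

Splitting the $v$-integrals at a suitable radius shows that a solution of size $\Lambda$ satisfies
\begin{equation}\label{moments}
\|(\rho,j)(t)\|_{4/3}+\Big\|\int\la v\ra^{-1}f(t)\,dv\Big\|_2\le C\Lambda .
\end{equation}
For $n\ge2$ let $0\le\theta_n(v)\le1$ be smooth and radial, equal to $1$ for $|v|\le n$ and to $0$ for $|v|\ge n^2$, with $|\nabla\theta_n|\le C/(\la v\ra\log n)$. Magnetic forces annihilate $\theta_n$, and \eqref{moments} gives
\begin{equation}\label{cutoff}
\|fE\cdot\nabla_v\theta_n\|_{L^1}\le C_\Lambda/\log n .
\end{equation}

We use the averaging lemma of \cite{DL} in the following form; see also \cite{R}. If $h_N$ is bounded in $L^\infty$ and $(\partial_t+\hat v\cdot\nabla_x)h_N=\dv_vq_N$ with $q_N$ bounded in $L^2_{loc}((0,T)\times\Omega\times\R^3)$, then $\int h_N\psi\,dv$ is precompact in $L^2((0,T)\times\Omega)$ for every $\psi\in C_c(\R^7)$.

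\begin{lemma}\label{compact}
Let $B_{ext,N}\to0$ locally uniformly in $\Omega$. Every corresponding sequence of solutions of size $\Lambda$ has a subsequence that converges in $C([0,T];L^2_{weak})$. The limit is a solution of size $\Lambda$ with $B_{ext}=0$, and $\cT_\alpha$ converges for each product test function. A limit of weak solutions with fixed data is a weak solution.
\end{lemma}

\begin{proof}
The equations give equicontinuity in time against interior test functions. The energy bound makes $f^N$ tight in $v$, so $\rho^N$ and $j^N$ converge weakly to $\rho$ and $j$. In the nonlinear terms, the fields converge weakly in $L^2$ and the averages of $f^N$ converge strongly. The inequalities follow from lower semicontinuity.
\end{proof}

\begin{lemma}\label{Gauss}
A solution with $B_{ext}=0$ and an elastic boundary condition conserves mass, and it satisfies $\dv E=\rho$ and $\dv B=0$ in $\R^3$ at all times.
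\end{lemma}

\begin{proof}
Take $\alpha=a(t)\psi(x)\theta_n(v)$ in \eqref{Green}, with $\psi\in C_c^\infty(\R^3)$. The boundary terms cancel by \eqref{elastic}. Letting $n\to\infty$ and using \eqref{cutoff}, we get $\partial_t\rho+\dv j=0$ in all of $\R^3$. The constraints in \eqref{data} therefore propagate.
\end{proof}

\section{Curl-Free Layers without the Internal Fields}\label{Layers}

In this section the wall is flat and the magnetic field is a gradient $\nabla u$, where $u$ need not be harmonic. We write $X=(X',y)\in\R^2\times\R$, with the plasma in $y<0$. We describe the motion through approximate first integrals, since these will serve as test functions later.

A \emph{plate} is a smooth function $u(X)$ that vanishes for $y$ outside a compact subset of $(0,1)$. Put
\[
L_u=\hat v\cdot\nabla_X+(\hat v\times\nabla u)\cdot\nabla_v,\qquad \|\varphi\|=\int_{\R^3}|\varphi|\,|\hat v_3|\,dv .
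\]
Let $\|\varphi\|,\|\psi\|<\infty$. Consider bounded functions $\Phi(X,v)$ on $\{0<y<1\}$ that vanish for large $|v|$ and are $C^1$ with bounded derivatives between finitely many planes $0=y_0<\dots<y_L=1$. Extend $\Phi$ by $\varphi(v)$ for $y<0$ and by $\psi(v)$ for $y>1$, and let $[\Phi]$ denote its jumps. Define
\[
\cJ_u(\varphi,\psi)=\inf_\Phi\ \sup_{X'}\Big\{\int_0^1\!\!\int|L_u\Phi|\,dv\,dy+\sum_{l=0}^L\big\|[\Phi](X',y_l,\cdot)\big\|\Big\}.
\]
This is a seminorm in the pair $(\varphi,\psi)$. For finite tuples $\varphi=(\varphi_i)$ and $\psi=(\psi_i)$ let
\[
D(\varphi,\psi)=\inf_u\max_i\cJ_u(\varphi_i,\psi_i),
\]
so that one plate must serve the whole tuple. We have
\begin{equation}\label{triangle}
D(\varphi,\psi)\le\max_i\|\varphi_i-\psi_i\|,\qquad D(\varphi,\chi)\le D(\varphi,\psi)+D(\psi,\chi).
\end{equation}
For the first inequality take $u=0$. For the second, stack two plates as $u_1(2X)+u_2(2X-e_3)$ and note that the expression in braces is invariant under dilations of $X$.

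Let $k$ be a unit vector. Complete it to a positive orthonormal frame $(k,k_1,k_2)$ with $e_3=ck+sk_1$. We write a vector as $w=(z,W)$, where $z=w\cdot k$ and $W=w\cdot k_1+i\,w\cdot k_2$. Then
\[
(z,W)\times(z',W')=\big(\im(\overline WW'),\ izW'-iz'W\big).
\]
For a complex function $m(y,z)$ put
\begin{equation}\label{Dm}
\cD_m=\big(cz+s\re(mW)\big)\partial_y-sz\,\big(w\times\nabla_w\im(W\partial_ym)\big)\cdot\nabla_w .
\end{equation}
The next lemma shows that $\cD_m$ is the averaged dynamics of a plate that oscillates in the direction $k$.

\begin{lemma}\label{laminate}
Let $R>0$ and let $\mu_1,\mu_2\in C_c^\infty(\R\setminus\{0\})$ satisfy $\mu_j(-z)=\overline{\mu_j(z)}$. There is $C_0>0$ with the following property. Let $\phi,\zeta_1,\zeta_2\in C^\infty([0,1])$ be real, with $0\le\phi\le1-C_0\max(|\zeta_1|,|\zeta_2|)$ and $\phi=1$ near $0$ and $1$. Set
\[
m(y,z)=\phi(y)+\zeta_1(y)\mu_1(z)+\zeta_2(y)\mu_2(z).
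\]
If $\Psi(y,w)$ is a tuple of smooth solutions of $\cD_m\Psi=0$ with compact support in $[0,1]\times\{z\ne0,\ |w|<R\}$, then $D(\Psi(0,\cdot),\Psi(1,\cdot))=0$.
\end{lemma}

\begin{proof}
\emph{Step 1: averaging.} Let $U(\xi,y)$ be smooth, $1$-periodic in $\xi$, and zero for $y$ near $0$ and $1$. Take $u=U(k\cdot X/h,y)$, so that $\nabla u=h^{-1}U_\xi k+U_ye_3$. Write $v=(z,\omega)$, and change variables to $w=(z,W)$ with $W=\omega e^{iu/z}$. Let a dot denote $\la v\ra L_u$, and put $b=h^{-1}U_\xi+cU_y$. Then
\begin{gather*}
\dot\xi=z/h,\qquad \dot y=cz+s\re\omega,\qquad \dot u=bz+sU_y\re\omega,\\
\dot z=-sU_y\im\omega,\qquad \dot\omega=-ib\omega+isU_yz .
\end{gather*}
The large coefficient $b$ cancels in $\dot W$:
\[
\dot W=isU_y\big[ze^{iU/z}+W(z^{-1}\re\omega+z^{-2}U\im\omega)\big].
\]
The formulas for $\dot z$ and $\dot W$ combine to $\dot w=sU_yz\,w\times\nabla_w\big(z^{-1}\re(We^{-iU/z})\big)$. Hence, on functions of $(\xi,y,w)$,
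\[
\la v\ra L_u=h^{-1}z\,\partial_\xi+\cD_{\exp(-iU/z)} .
\]
Let $m_U=\int_0^1e^{-iU/z}d\xi$. Since $\cD_m$ is affine in $m$, the function
\[
\Psi_1=-z^{-1}\int_0^\xi\big(\cD_{\exp(-iU/z)}-\cD_{m_U}\big)\Psi\,d\xi'
\]
is periodic. Then $\Phi=\Psi+h\Psi_1$ satisfies $\la v\ra L_u\Phi=\cD_{m_U}\Psi+O(h)$ uniformly, and $w=v$ at $y=0,1$. Letting $h\to0$ gives
\[
D(\Psi(0,\cdot),\Psi(1,\cdot))\le C_R\sup|\cD_{m_U}\Psi| .
\]
It remains to approximate $m$ by functions $m_U$, together with the derivatives $\partial_y$ and $\partial_z\partial_y$, locally uniformly in $0<|z|<R$.

\emph{Step 2: choice of $U$.} For a measure $\nu$ on $\R$ let $\tilde\nu(z)=\int e^{-ia/z}d\nu(a)$. Since $t\mapsto\mu_j(1/t)$ belongs to $C_c^\infty(\R\setminus\{0\})$, we have $\mu_j=\tilde\beta_j$ for real Schwartz densities $\beta_j$ with integral zero. Let $q(a)=(a^{-1}\sin a)^4$, and let $\nu_0$ be the probability density proportional to $q(\frac a{4R})+q(\frac a{4R}-\frac\pi2)$. It is comparable to $\la a\ra^{-4}$. Its Fourier transform is supported in $[-1/R,1/R]$, so $\tilde\nu_0=0$ for $0<|z|<R$. For small $\kappa>0$, the four functions $\nu_0\pm\kappa\beta_j$ are probability densities. With $C_0=2/\kappa$, the measure
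\[
\nu_y=\phi\,\delta_0+\sum_{j,\pm}\Big(\frac{1-\phi}4\pm\frac{\zeta_j}{2\kappa}\Big)(\nu_0\pm\kappa\beta_j)
\]
is a convex combination, and $\tilde\nu_y(z)=m(y,z)$ for $0<|z|<R$.

The four densities have finite first moments. Approximating them by finitely supported probabilities, we may replace $m$ by $\sum_{l=0}^L\lambda_l(y)e^{-ia_l/z}$. Here the $\lambda_l\ge0$ are smooth with sum $1$, $a_0=0$, and $\lambda_0=1$ near $y=0,1$.

Let $U(\cdot,y)$ take the values $a_0,\dots,a_L$ in turn, on intervals of lengths $(1-\tau)\lambda_l(y)$. Let it pass from each value to the next, cyclically, through a fixed smooth step rescaled to length $\tau/(L+1)$. Multiply it by a cutoff in $y$ that vanishes near $0$ and $1$ and equals $1$ where $\lambda_0<1$. Then $U$ is smooth, and
\[
m_U=(1-\tau)\sum_l\lambda_l(y)e^{-ia_l/z}+\tau m_*(y,z),
\]
where $m_*$ is smooth for $z\neq0$ and independent of $\tau$. Let $\tau\to0$.
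\end{proof}

The simplest choice of $m$ already gives a specular mirror.

\begin{corollary}\label{mirror}
If all entries of $\varphi$ are even in $v_3$, then $D(\varphi,0)=0$.
\end{corollary}

\begin{proof}
By density we may assume $\varphi=G(v_1,v_2,|v|)$, with $G$ smooth and compactly supported in $\{v_1\ne0\}$. Take $k=e_1$, $k_1=e_3$ and $m=\phi(y)$, where $\phi(1/2)=0$. Then
\[
\cD_m=\phi w_3\partial_y+\phi'w_1(w_1\partial_{w_3}-w_3\partial_{w_1}),
\]
which annihilates $\phi w_1$, $w_2$ and $|w|$. The function $G(\phi(y)w_1,w_2,|w|)$ vanishes near $y=1/2$ and near $w_1=0$. Let $\Psi$ be this function for $y\le1/2$ and zero for $y\ge1/2$, and apply Lemma \ref{laminate}.
\end{proof}

Thus $\phi(y)v_1$ is an adiabatic invariant. As $\phi$ decreases, $|v_1|$ grows until the particle has to turn back.

We next construct plates that transmit particles and change their directions. For a smooth function $H$ on $\mathcal G:=\{v_3\ne0\}$ let
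\[
X_H=v_3^{-1}(v\times\nabla H)\cdot\nabla_v=\partial_{p_1}H\,\partial_{p_2}-\partial_{p_2}H\,\partial_{p_1}.
\]
This is the Hamiltonian vector field in $p$, with $r$ as a parameter. Let $\hh$ be the set of all $H\in C^\infty(\mathcal G)$ such that
\[
D(\varphi,\varphi+tX_H\varphi)=o(|t|)\quad\text{as }t\to0,\quad\text{for every tuple $\varphi$ in }C_c^\infty(\mathcal G).
\]

\begin{lemma}\label{algebra}
The set $\hh$ is a linear subspace of $C^\infty(\mathcal G)$, closed under $C^1_{loc}$ convergence. If $H\in\hh$ has compact support and flow $g_t$, then $D(\varphi,\varphi\circ g_t)=0$ for all $t$ and all tuples $\varphi$, and $X_H\hh\subset\hh$.
\end{lemma}

\begin{proof}
Closedness follows from \eqref{triangle}, and scalar multiples are clear. Let $H,H'\in\hh$ and $\psi=X_H\varphi$. Apply the definition for $H'$ to the tuple $(\varphi,\psi)$. Since $\cJ_u$ is a seminorm,
\[
D\big(\varphi+t\psi,\ \varphi+t\psi+tX_{H'}\varphi+t^2X_{H'}\psi\big)=o(|t|).
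\]
By \eqref{triangle}, $H+H'\in\hh$.

Now let $H$ have compact support, and let $\varphi$ be a tuple in $C_c^\infty(\mathcal G)$. By \eqref{triangle}, the function $t\mapsto D(\varphi,\varphi\circ g_{\pm t})$ is locally Lipschitz on $[0,\infty)$ and its upper right derivative is everywhere $\le0$. So it vanishes, and density gives the same for all tuples. The flow preserves $r$ and $dp_1\wedge dp_2$, so $X_{H'\circ g_t}\varphi=(X_{H'}(\varphi\circ g_{-t}))\circ g_t$. It follows from \eqref{triangle} that $H'\circ g_t\in\hh$. Differentiating at $t=0$ gives $X_HH'\in\hh$.
\end{proof}

\begin{lemma}\label{all}
$\hh=C^\infty(\mathcal G)$.
\end{lemma}

\begin{proof}
\emph{Step 1: a small loop of parameters.} Fix $k\ne\pm e_3$, so that $s\neq0$, and fix $\mu_1,\mu_2$ as in Lemma \ref{laminate}. Put $\mu_0=1$, $\phi=1+\zeta_0$, and for $j=0,1,2$,
\[
h_j=\im(\mu_jW),\qquad Z_j=-sz\,w\times\nabla h_j,\qquad V=w_3+s\sum_j\zeta_j\re(\mu_jW).
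\]
Then $\cD_m=V\partial_y+\sum_j\zeta_j'Z_j\cdot\nabla_w$, and $\dv Z_j=-s\re(\mu_jW)=-\partial_{\zeta_j}V$. So, where $V\neq0$, the vector fields $Y_j=\partial_{\zeta_j}+V^{-1}Z_j\cdot\nabla_w$ preserve $V\,dw\,d\zeta$. Therefore $V[Y_1,Y_2]^a=\sum_b\partial_b(VY_1^bY_2^a-VY_2^bY_1^a)$. The $Z_j$ do not depend on $\zeta$, so this reads $V[Y_1,Y_2]=\curl_w(Z_2\times Z_1/V)$. Also
\[
Z_2\times Z_1=-s^2z^2\,\big(w\cdot(\nabla h_1\times\nabla h_2)\big)\,w .
\]
At $\zeta=0$ we obtain
\begin{equation}\label{curvature}
[Y_1,Y_2]=X_H,\qquad H=s^2z^2\,w\cdot(\nabla h_1\times\nabla h_2)/w_3 .
\end{equation}

Let $\varphi$ be a tuple in $C_c^\infty(\mathcal G\cap\{|w|<R\})$. Let the smooth path $\zeta(y)$, constant near its ends, go from $0$ to $(-C_0\eta,0,0)$, run once around the square $0\le\zeta_1,\zeta_2\le\eta$, and return to $0$. For small $\eta$, the characteristic flow $g_y$ of $\cD_m$ is defined near the support of $\varphi$. By \eqref{curvature} and the formula for a commutator of flows,
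\[
g_1=\mathrm{id}\pm\eta^2X_H+O(\eta^3),
\]
with either sign according to the orientation of the square. The flow preserves $|w|$ and the plane $z=0$. Cut $\varphi$ off near this plane, apply Lemma \ref{laminate} to $\Psi=\varphi\circ g_y^{-1}$, and remove the cutoff by \eqref{triangle}. This gives $D(\varphi,\varphi\circ g_1^{-1})=0$. Hence $H\in\hh$.

\emph{Step 2: odd functions.} Take $\mu_1=\chi(|z|)$ and $\mu_2=i\sgn(z)\chi(|z|)$, with $\chi\in C_c^\infty(0,\infty)$ real. Then \eqref{curvature} becomes
\[
H=\frac{s^2z^2\sgn z}{2w_3}\ \partial_z\big[\chi(|z|)^2(r^2-z^2)\big],
\]
where $r=|w|$ is held fixed. Let $\ell\ge4$ be even, and let $\chi$ be $t^{(\ell-3)/2}$, cut off at the scales $\iota$ and $1/\iota$. On compact subsets of $\mathcal G$ the cutoffs change $H$ by $O(\iota^{\ell-3})$ in $C^1$. Therefore $P_k/v_3\in\hh$, where
\begin{align*}
P_k&=(\ell-3)|v|^2(k\cdot v)^{\ell-2}-(\ell-1)(k\cdot v)^\ell\\
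&=\Big[\frac{\ell-3}{\ell(\ell-1)}|v|^2\Delta-(\ell-1)\Big](k\cdot v)^\ell .
\end{align*}
The powers $(k\cdot v)^\ell$ span the homogeneous polynomials of degree $\ell$. On that space the eigenvalues of $|v|^2\Delta$ have the form $\ell(\ell+1)-l(l+1)$ with $l\ge0$. Since $(\ell-3)(\ell+1)<(\ell-1)^2$, the operator in brackets is invertible, so the $P_k$ span the same space. Thus $|v|^4P/v_3\in\hh$ for every even polynomial $P$. By polynomial approximation in $C^1_{loc}$, $\hh$ contains every smooth function that is odd under $v\mapsto-v$.

\emph{Step 3: even functions.} If $H$ is even, then $H'=-\int_0^{p_2}H(p_1,t,r)\,dt$, defined on each half-space, is odd, and $X_{H'}v_1=H$. Multiply $H'$ by even cutoffs that exhaust $\mathcal G$. Since $v_1\in\hh$, Lemma \ref{algebra} gives $H\in\hh$.
\end{proof}

A \emph{box permutation} of $\cC$ is defined by a grid $\delta\mathbb Z^2$ and finitely many disjoint bounded open intervals $I$. For each $I$ it permutes, by translations in $p$, the boxes $Q\times I\subset\cC$ with $Q$ an open square of the grid. It is the identity elsewhere.

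\begin{corollary}\label{cell}
Let $S$ be a box permutation, $\varphi$ a tuple and $\eta>0$. There is a plate $u$ such that
\[
\cJ_u(\varphi_i,0)\le\|\varphi_{i,+}-\varphi_{i,-}\circ S\|+\eta\qquad\text{for all }i,
\]
where the norm is taken on one half-space.
\end{corollary}

\begin{proof}
We approximate permutations by flows in a classical way; compare \cite{BG}. The map $S$ is a product of transpositions of adjacent squares. Such a transposition is the half-turn of the rectangle formed by the two squares, followed by the half-turn of each square.

Center a rectangle at the origin, and choose a norm $\mathcal N$, smooth away from $0$, whose unit ball lies in the rectangle and nearly fills it. The Hamiltonian flow of $\mathcal N^2$ commutes with dilations and with $-\mathrm{id}$. So all its nonzero orbits have the same period, and at half this period it equals $-\mathrm{id}$. Let $\varrho$ be constant near $0$, zero near $[1,\infty)$, and of slope $1$ on most of $(0,1)$. Let $\vartheta\in C_c^\infty(I)$ equal $1$ on most of $I$. At the same time, the flow of $\varrho(\mathcal N^2)\vartheta(r)$ agrees with the half-turn outside a set of small measure.

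We use these Hamiltonians on $v_3>0$ and extend them by zero to $v_3<0$. Lemmas \ref{algebra} and \ref{all} and \eqref{triangle} give $D(\varphi,\psi)=0$, where $\psi_+=\varphi_+\circ S^{-1}$ and $\psi_-=\varphi_-$. Now compare $\psi$ with the tuple that equals $\varphi_-$ on both half-spaces, and use Corollary \ref{mirror}.
\end{proof}

\section{Coil Fields with the Internal Fields}\label{Coils}

A \emph{box law} is a map $S(x,p,r)=(x,S_x(p,r))$ of $\Sigma$, where $S_x$ is a box permutation that is constant on each of finitely many open sets covering almost all of $\partial\Omega$. Specular reflection is a box law.

\begin{lemma}\label{box}
For every box law $S$ there are coil fields $B_{ext,N}\to0$, locally uniformly in $\Omega$, such that every limit of corresponding solutions of bounded size satisfies $\gamma_-f=\gamma_+f\circ S^{-1}$.
\end{lemma}

\begin{proof}
Fix $\beta_1,\beta_2,\ldots\in C_c^\infty(\R^6)$ whose boundary values $(\beta_+,\beta_-)$ are dense in $L^1(\Sigma)^2$. We construct $B_{ext,N}$ with $|B_{ext,N}|\le1/N$ on $\{d\ge1/N\}$, such that every solution of size $\Lambda$ satisfies
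\begin{equation}\label{goal}
|\cT_{a\beta}|\le\Lambda\|a\|_1\|\beta_+-\beta_-\circ S\|_1+C_{\Lambda,a}/N,\qquad \beta\in\{\beta_1,\dots,\beta_N\}.
\end{equation}
This suffices. By Lemma \ref{compact}, a limit satisfies \eqref{goal} without the last term. By \eqref{Ttrace}, both sides are then continuous in $(\beta_+,\beta_-)\in L^1(\Sigma)^2$, and we may take $\beta_+=\beta_-\circ S$.

Below, ``small'' means at most $1/N$ for each of the $N$ functions $\beta$. The internal fields enter only through the bound
\begin{equation}\label{thin}
\int_0^T\!\!\int_A(1+|E|+|B|)\le C_\Lambda|A|^{1/2},\qquad A\subset\Omega .
\end{equation}

\emph{Step 1: flat faces.} A fine shape-regular triangulation of $\{d=\delta/2\}$ gives a polyhedral domain $P$ with $\{d>\delta\}\subset P\Subset\Omega$. Its faces $\Pi_i$ have diameters at most $\delta$ and outward normals $\nn_i$. The nearest-point projection $\pi:\partial P\to\partial\Omega$ is bijective. As $\delta\to0$, its Jacobian tends to $1$ and $\nn_i-\nn\circ\pi\to0$, uniformly. Choose $x_i\in\pi(\Pi_i)$, and $O_i\in SO(3)$ close to $O(x_i)$ with $O_ie_3=\nn_i$. Put
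\[
\varphi_i(v)=\beta(x_i,O(x_i)v),\qquad C_\beta=\int\sup_x(|\beta|+|\nabla\beta|)\,dv .
\]
We fix $\delta<1/(2N)$ so that the following three quantities are small:
\begin{gather*}
C_\beta|\Omega\setminus P|^{1/2},\qquad \sum_i\int_{\Pi_i}\|\beta(x,O_i\,\cdot)-\varphi_i\|\,dS,\\
\Big|\sum_i|\Pi_i|\,\|\varphi_{i,+}-\varphi_{i,-}\circ S_{x_i}\|-\|\beta_+-\beta_-\circ S\|_1\Big| .
\end{gather*}
The last sum is, up to the Jacobian, a Riemann sum of a bounded and almost everywhere continuous function.

\emph{Step 2: plates.} For each face, Corollary \ref{cell} with $S_{x_i}$ and $\eta=1/N$ gives a plate $u_i$, common to the $N$ functions $\beta$. For each $\beta$ choose $\Phi_i$ that attains $\cJ_{u_i}(\varphi_i,0)$ up to $1/N$. Choose closed triangles $\Pi_i'$ in the interior of $\Pi_i$ with $C_\beta\sum_i|\Pi_i\setminus\Pi_i'|$ small.

For small $\epsilon$, the prisms $\Pi_i'+(0,\epsilon)\nn_i$ are disjoint and lie in $\Omega\setminus\overline P$, even after a slight enlargement of their bases. On the $i$th prism let $X=O_i^{-1}(x-x_i')/\epsilon$, where $x_i'\in\Pi_i'$. Using tangential cutoffs, choose $u_*\in C_c^\infty(\Omega\setminus\overline P)$ equal to $u_i(X)$ on each prism. Let $\tilde\beta$ equal $\beta$ on $P$, $\Phi_i(X,O_i^{-1}v)$ on the prisms, and zero elsewhere. In distributions,
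\[
\big(\hat v\cdot\nabla_x+(\hat v\times\nabla u_*)\cdot\nabla_v\big)\tilde\beta=\mathbf 1_P\,\hat v\cdot\nabla_x\beta+\mu .
\]
The measure $\mu$ consists of the terms $\epsilon^{-1}L_{u_i}\Phi_i$ and of the jumps of $\tilde\beta$. The lateral faces of the prisms have area $O(\epsilon)$. By the definition of $\cJ_u$ and Step 1, the total variation satisfies
\begin{equation}\label{mu}
|\mu|\le\|\beta_+-\beta_-\circ S\|_1+C/N+O(\epsilon).
\end{equation}
The functions $\tilde\beta$ and $\nabla_v\tilde\beta$, and their supports in $v$, are bounded independently of $\epsilon$.

\emph{Step 3: removal of the magnetic charges.} We have $u_*=\Gamma*(-\Delta u_*)$. Riemann sums give a finite sum $u_{**}=\sum_lq_l\Gamma(\cdot-y_l)$, with $y_l\in\Omega\setminus P$, whose gradient is as close as we wish to $\nabla u_*$, both in $L^1(\Omega)$ and uniformly on $\{d\ge2\delta\}$. Join each $y_l$ to $\partial\Omega$ by a shortest segment, and let $Z$ be the open $\tau$-neighborhood of these segments, with $\tau<\delta$. The cutoff $\chi=\min(1,\dist(\cdot,Z)/\tau)$ satisfies
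\begin{equation}\label{tube}
|\{\chi\ne1\}|+\|\nabla\chi\|_{L^1}=O(\tau).
\end{equation}
This is where we use that space has three dimensions.

The compact set $\mathcal K=\overline\Omega\setminus Z$ has connected complement. We claim that $\nabla u_{**}$ is a uniform limit of coil fields on $\mathcal K$. This is the duality proof of Runge's theorem, which is also the tool used to steer fluid particles in \cite{GH}. For $\mathbf m\in C_c^\infty(\mathcal O;\R^3)$, the current $J=\curl\mathbf m$ has the field $\nabla\dv(\Gamma*\mathbf m)$ on $\overline\Omega$. Suppose that a vector measure $\lambda$ on $\mathcal K$ annihilates all these fields. Then $\dv(\Gamma*\lambda)$ is constant on $\mathcal O$. It is harmonic off $\mathcal K$ and tends to zero at infinity, so it vanishes off $\mathcal K$, in particular at each $y_l$. Thus $\lambda$ annihilates $\nabla u_{**}$, and the Hahn--Banach theorem gives the claim.

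Hence there is a coil field $B_{ext,N}$ with $|B_{ext,N}|\le1/N$ on $\{d\ge2\delta\}$, for which $\|\chi(B_{ext,N}-\nabla u_*)\|_{L^1(\Omega)}$ is as small as we wish.

\emph{Step 4: the estimate.} Mollify $a\chi\tilde\beta$ in $x$, use it as an interior test function in \eqref{Vlasov}, and remove the mollification. With $F=E+\hat v\times B$ we get
\begin{multline*}
\Big|\int f\Big\{\chi\big(a'\tilde\beta+a\mathbf 1_P\,\hat v\cdot\nabla_x\beta+aF\cdot\nabla_v\tilde\beta\big)+a\tilde\beta\,\hat v\cdot\nabla\chi\\
+a\chi\big(\hat v\times(B_{ext,N}-\nabla u_*)\big)\cdot\nabla_v\tilde\beta\Big\}\Big|\le\Lambda\|a\|_1|\mu| .
\end{multline*}
By \eqref{thin} and \eqref{tube}, the first term differs from $\cT_{a\beta}$ by at most $C_{\Lambda,a}(1/N+O(\epsilon^{1/2})+O(\tau^{1/2}))$. The other two terms are controlled by Step 3. None of the $O$-constants depends on $\Lambda$, $a$ or the solution. We choose $\epsilon$, $u_{**}$, $\tau$ and $B_{ext,N}$ in this order, and \eqref{mu} gives \eqref{goal}.
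\end{proof}

\section{Random Laws as Limits of Box Laws}\label{Random}

Every elastic law is a weak limit of box laws, but this alone does not identify the limit of the solutions. A box law creates fine oscillations in $f$. At a later reflection these may be correlated with the fine structure of the law itself. To exclude this we need to know that transport through $\Omega$ creates fine scales only in a uniformly controlled way.

Fix $R,\Lambda'>0$ and a smooth $3\times6$ matrix $\mathsf M(v)$ with divergence-free columns and compact support in $\{|v|<R\}$. Let $\mathcal F$ be the set of forces $F=\mathsf M(v)(E,B)$, where $(E,B)$ solves \eqref{Maxwell}, $\dv E=\rho$ and $\dv B=0$ on $(0,T)\times\R^3$, for some $\rho,j$ with
\[
\|(E,B)\|_{L^\infty L^2}+\|(\rho,j)\|_{L^\infty L^{4/3}}\le\Lambda' .
\]
In the next lemma all functions are defined for $|v|<R$. It is proved in the appendix.

\begin{lemma}\label{linear}
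Let $F\in\mathcal F$.

1) Let $h$ be bounded and $\cL_Fh=q$, with $\sup_v|q|\in L^1((0,T)\times\Omega)$. For $\Theta\in C^1(\R)$ and $t\le T$,
\[
\Big[\int\Theta(h)\,dx\,dv\Big]_0^t+\int_0^t\!\!\int_\Sigma\big(\Theta(\gamma_+h)-\Theta(\gamma_-h)\big)=\int_0^t\!\!\int\Theta'(h)\,q .
\]

2) For bounded $h_0,h_-$ there is a unique bounded solution of $\cL_Fh=0$ with $h(0)=h_0$ and $\gamma_-h=h_-$. The linear map $\mathsf A_F(h_0,h_-)=\gamma_+h$ has norm at most $1$ in $L^2$ and in $L^\infty$.

3) For fixed $h_0,h_-$, the set $\{\mathsf A_F(h_0,h_-):F\in\mathcal F\}$ is compact in $L^2$.
\end{lemma}

We apply it as follows. Let $R=2n^2$, and let $\vartheta$ be a radial cutoff supported in $\{|v|<R\}$ that equals $1$ for $|v|\le n^2$. Put
\begin{equation}\label{trunc}
F=\mathsf M(v)(E,B)=\tfrac12\curl_v(\vartheta\,E\times v)+\vartheta\,\hat v\times B .
\end{equation}
This is the Lorentz force for $|v|\le n^2$. Consider a solution of size at most $n$, with $B_{ext}=0$ and an elastic boundary condition. By \eqref{moments} and Lemma \ref{Gauss}, its force \eqref{trunc} belongs to a class $\mathcal F_n$ as above that depends only on $n$, and
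\begin{equation}\label{cuteq}
\cL_F(\theta_nf)=fE\cdot\nabla_v\theta_n .
\end{equation}

Let $\alpha_1,\alpha_2,\dots$ list the product test functions $a\beta$, where $a$ runs through a countable set dense in $L^1(0,T)$ and $\beta$ through the sequence in the proof of Lemma \ref{box}. Let $\Pi_n$ denote averaging over the intersections of $\Omega\times\R^3$ with the cubes of the grid $n^{-1}\mathbb Z^6$.

\begin{lemma}\label{register}
Let $K$ be elastic. There are box laws $S_n$, constants $C_{\Lambda,i}$, and numbers $\varepsilon_{n,i}$ tending to $0$ as $n\to\infty$, with the following property. Every solution of size $\Lambda\le n$ with $B_{ext}=0$ and $\gamma_-f=\gamma_+f\circ S_n^{-1}$ satisfies, for $i\le n$,
\begin{equation}\label{chaos}
|\cT_{\alpha_i}|\le\Lambda\|\alpha_{i,+}-K^*\alpha_{i,-}\|_1+C_{\Lambda,i}\big(\varepsilon_{n,i}+\|f(0)-\Pi_nf(0)\|_1^{1/2}\big).
\end{equation}
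\end{lemma}

The construction is a finite version of the familiar representation of a Markov chain by a shift. The wall reads its ``random'' choice from a very fine digit of the velocity. A digit that has been used must pass through many well-separated scales before it is read again.

\begin{proof}
\emph{Step 1: discretization.} Partition $\partial\Omega$, up to a null set, into finitely many open sets $A$ of diameter at most $1/n$. A \emph{cell} is a set $A\times Q\times I\subset\Sigma$, where $Q$ is a square of the grid $n^{-1}\mathbb Z^2$ and $I\subset(0,n)$ is an interval of the grid $n^{-1}\mathbb Z$. Let $\EE_n$ average over each cell and give zero outside the cells. Then $\EE_n\to\mathrm{id}$ strongly in $L^1(\Sigma)$.

By \eqref{elastic}, $\EE_nK\EE_n$ couples only cells with the same $(A,I)$, and it acts on these by a matrix with nonnegative entries whose row and column sums are at most $1$. Round the entries down to multiples of $1/b$, where the integer $b\ge2$ is so large that the operator changes by at most $1/n$ in the $L^1$ and $L^\infty$ operator norms. Then raise entries in steps of $1/b$ until all row and column sums equal $1$. By the Birkhoff--K\"onig theorem, the resulting matrix is the average of $b$ permutation matrices. We obtain permutations $\pi_0,\dots,\pi_{b-1}$ of the cells, and the transposed matrices define
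\[
K_n^*\psi=b^{-1}\sum_{a=0}^{b-1}(\EE_n\psi)\circ\pi_a .
\]
For $\psi\ge0$, the negative part of $K_n^*\psi-K^*\psi$ tends to zero in $L^1$, and $\int K_n^*\psi\le\int\psi=\int K^*\psi$. Hence $K_n^*\to K^*$ strongly in $L^1$.

\emph{Step 2: the box law.} Let $\mathsf d_1,\mathsf d_2,\dots$ be the base-$b$ digits of the fractional part of $np_1$. Put $M=n^7+1$. Given places $l_1<\dots<l_M$, define $S=S_n$ on the cells as follows. Move the point to another cell by $\pi_a$, where $a=\mathsf d_{l_M}$, and replace the digits
\[
(\mathsf d_{l_1},\mathsf d_{l_2},\dots,\mathsf d_{l_M})\quad\text{by}\quad(\mathsf d_{l_M},\mathsf d_{l_1},\dots,\mathsf d_{l_{M-1}}).
\]
Outside the cells let $S$ be the identity. This is a box law, with grid size $n^{-1}b^{-l_M}$. Write $\mathsf Sh=h\circ S^{-1}$, and set
\[
\psi_i=\alpha_{i,-},\qquad \phi_i=(\EE_n\psi_i)\circ S-K_n^*\psi_i .
\]
The function $\phi_i$ is supported in the cells. It depends only on $t$, the cell and $\mathsf d_{l_M}$, and it has mean zero in that digit. Its $L^2$ and $L^\infty$ norms are at most twice those of $\psi_i$.

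Let $P^{(l)}$ be the conditional expectation for a finite partition of $(0,T)\times(\Sigma\cap\{r<2n^2\})$ by product sets, whose $p$-factors are the grid squares of side $n^{-1}b^{-(l-1)}$ and whose diameters tend to zero as $l\to\infty$. Then $P^{(l)}\to\mathrm{id}$ strongly in $L^1$. Put $P_j=P^{(l_j)}$. On the cells, functions in the range of $P_j$ do not depend on the digits in places $\ge l_j$. So they are orthogonal to every $\phi_i$.

\emph{Step 3: choice of the places.} Take $l_1=1$, and suppose that $l_1,\dots,l_j$ have been chosen. Consider the pairs
\begin{equation}\label{pairs}
\big(\theta_n\Pi_nh_0,\ \mathsf S(P_jh+\lambda\phi_i)\big),\qquad |h_0|,|h|\le n,\quad|\lambda|\le1,\quad i\le n .
\end{equation}
They form a bounded subset of a finite-dimensional space of bounded functions. This set does not depend on the later places. Indeed, $S^{-1}$ recovers the old cell from the new digit in place $l_1$, and the old digits in places $l_1,\dots,l_{j-1}$ from the new ones in places $l_2,\dots,l_j$. Moreover $\mathsf S\phi_i=\EE_n\psi_i-\mathsf SK_n^*\psi_i$. By Lemma \ref{linear}, part 3), we can choose $l_{j+1}>l_j$ so that
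\begin{equation}\label{choice}
\|(\mathrm{id}-P_{j+1})\mathsf A_F(\cdot,\cdot)\|_1\le1/n
\end{equation}
for all pairs \eqref{pairs} and all $F\in\mathcal F_n$. The choice is uniform in $F$, so it does not matter that the force of a solution depends on $S$.

\emph{Step 4: decorrelation.} Take a solution as in the statement, and fix $i\le n$. Write $\psi=\psi_i$ and $\phi=\phi_i$, and let $C$ depend only on $\Lambda$ and $i$. Put
\[
g=\theta_n\gamma_+f,\qquad h_0=\theta_n\Pi_nf(0),\qquad \omega=\|f(0)-\Pi_nf(0)\|_1+1/\log n .
\]
Subtract from $\theta_nf$ the solution of $\cL_Fh=0$ with data $(h_0,\mathsf Sg)$. Apply part 1) of Lemma \ref{linear} to the difference, with $\Theta$ approximating $|\cdot|$. By \eqref{cuteq} and \eqref{cutoff},
\[
\|g-\mathsf A_F(h_0,\mathsf Sg)\|_1\le C\omega .
\]
For $|\lambda|\le1$ and $j<M$, let $h_j=P_jg+\lambda\phi$ and $g_j=P_{j+1}\mathsf A_F(h_0,\mathsf Sh_j)$. By linearity and \eqref{choice},
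\[
\big\|(g-g_j)-\mathsf A_F(0,\mathsf S(g-h_j))\big\|_1\le C\omega .
\]
Both $g-g_j$ and $\mathsf A_F(0,\mathsf S(g-h_j))$ are bounded by $C$, so their squared $L^2$ norms differ by at most $C\omega$. Set $\Delta_j=\|g-P_jg\|_2^2$. Since $g_j$ lies in the range of $P_{j+1}$ and $\phi\perp P_jg$,
\[
\Delta_{j+1}\le\|g-g_j\|_2^2\le\|g-h_j\|_2^2+C\omega=\Delta_j-2\lambda\la g,\phi\ra+\lambda^2\|\phi\|_2^2+C\omega .
\]
We sum over $j=1,\dots,n^7$ and use $\Delta_1\le\|g\|_2^2\le Cn^6$. This gives $2\lambda\la g,\phi\ra\le C(\lambda^2+\omega)$ for all $|\lambda|\le1$. Since $\omega\le C$, we conclude that $|\la g,\phi\ra|\le C\omega^{1/2}$.

Finally, $\theta_n=1$ on the cells, so \eqref{Ttrace} reads
\[
\cT_{\alpha_i}=\int\gamma_+f\,(\alpha_{i,+}-K_n^*\psi)-\la g,\phi\ra-\int\gamma_-f\,(\psi-\EE_n\psi).
\]
This gives \eqref{chaos} with $\varepsilon_{n,i}=\|(K_n^*-K^*)\psi\|_1+\|\psi-\EE_n\psi\|_1+(\log n)^{-1/2}$.
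\end{proof}

\section{Proof of the Main Theorem}\label{Proof}

\begin{proof}[Proof of Theorem \ref{main}]
(a)$\Rightarrow$(b). Fix $n$, and apply Lemma \ref{box} to the law $S_n$ of Lemma \ref{register}. We claim that every field far enough along the resulting sequence has the following property. All its solutions of integer size $\Lambda\le n$ satisfy \eqref{chaos} for $i\le n$, with $1/n$ added on the right. Otherwise there is a sequence of counterexamples with the same $\Lambda$ and $i$. By Lemmas \ref{compact} and \ref{box}, a subsequence converges to a solution with the law $S_n$. The left side of \eqref{chaos} converges and the right side is weakly lower semicontinuous, which contradicts Lemma \ref{register}.

Let $B_{ext,n}$ be such a field, with $|B_{ext,n}|\le1/n$ on $\{d\ge1/n\}$. Weak solutions with fixed data have a common integer size $\Lambda$, and $\Pi_nf_0\to f_0$ in $L^1$. So every limit point is a weak solution with
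\[
|\cT_{\alpha_i}|\le\Lambda\|\alpha_{i,+}-K^*\alpha_{i,-}\|_1\qquad\text{for all }i .
\]
By \eqref{Ttrace} and density, this extends to all $a\in L^1(0,T)$ and $\beta_\pm\in L^1(\Sigma)$. Taking $\beta_+=K^*\beta_-$ gives \eqref{BC}.

(b)$\Rightarrow$(c) is trivial.

(c)$\Rightarrow$(a). Let $g\in C_c(\Sigma_+)$ with $0\le g\le1$. Extend it to $f_0\in C_c(\overline\Omega\times\R^3)$ with $0\le f_0\le1$, and take $E_0=-\nabla\Gamma*\rho_0$ and $B_0=0$. Let $f$ be a limit of the corresponding weak solutions. Then $0\le f\le1$, and \eqref{BC} holds.

The external force annihilates test functions $\alpha=a(t)\psi(x,|v|)\ge0$. Since the wall is absorbing, \eqref{Green} shows that $\cT_\alpha\ge0$ for each $f^N$, hence for $f$. Put $g_\tau=\frac2\tau\int_0^\tau(1-t/\tau)\gamma_+f\,dt$. By \eqref{Ttrace}, \eqref{BC} and density,
\begin{equation}\label{nec}
0\le Kg_\tau\le1,\qquad \int\psi\,Kg_\tau\,d\sigma\le\int\psi\,g_\tau\,d\sigma\quad\text{for }\psi(x,|v|)\ge0 .
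\end{equation}

We show that $g_\tau\rightharpoonup g$ weakly-$*$ as $\tau\to0$. Extend $\nn$ as $-\nabla d$. Let $\beta\in C_c^1$ be supported near $\partial\Omega$, in the set where $\hat v\cdot\nn>0$, and put
\[
\alpha=\beta(x,v)\Big(1-\frac1\tau\Big(t+\frac{d(x)}{\hat v\cdot\nn}\Big)\Big)_+ .
\]
This function is supported in $\{t\le\tau,\ d\le\tau\}$. Since $(\partial_t+\hat v\cdot\nabla_x)(t+d/(\hat v\cdot\nn))=O(d)$, we have $|\cL_F\alpha|\le C(1+|E|+|B|)$. By \eqref{Green} and \eqref{thin},
\[
\frac\tau2\int g_\tau\beta\,d\sigma=\int f_0\,\alpha(0)\,dx\,dv+O(\tau^{3/2})=\frac\tau2\int g\beta\,d\sigma+o(\tau).
\]

So \eqref{nec} holds with $g$ in place of $g_\tau$. As $K$ conserves particles, the integral inequality is then an equality. By weak-$*$ density, the bounds and the equality extend to all measurable $0\le g\le1$. In particular $K1\le1$ and $\int\psi K1\,d\sigma=\int\psi\,d\sigma$, so $K1=1$. Thus $K$ is elastic.

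It remains to prove the last two statements. Every limit conserves mass by Lemma \ref{Gauss}, and the $f^N$ are uniformly tight in $v$. Hence $\|f^N(t)\|_1\to\|f_0\|_1$ uniformly in $t$.

Let $K$ be deterministic. Apply part 1) of Lemma \ref{linear} to \eqref{cuteq} with $\Theta(h)=h^2$. The boundary terms cancel. Letting $n\to\infty$ and using \eqref{cutoff} gives $\|f(t)\|_2=\|f_0\|_2$, so $f\in C([0,T];L^2)$. Therefore
\[
\|f^N(t)-f(t)\|_2^2\le2\la f(t)-f^N(t),f(t)\ra\to0,
\]
uniformly in $t$, because the set of all $f(t)$ is compact in $L^2$. Tightness and the $L^\infty$ bound give the other exponents.
\end{proof}

\section{Appendix}

We prove Lemma \ref{linear} by the commutator method of \cite{DL2}, and treat the traces as in \cite{Mi}. The force is only in $L^2$. The missing derivative is recovered because particles are slower than light. This principle goes back to \cite{GS,BGP}, and Jabin and Masmoudi \cite{JM} used it to construct the particle flow in a free $L^2$ Maxwell field.

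\begin{proof}[Proof of Lemma \ref{linear}]
\emph{Step 1: splitting of the force.} Continue $(E,B)$ outside $[0,T]$ by the free Maxwell group, with $j=0$ and $\rho$ constant in time. Let $\mathbf e$ be $(E,B)$ times a function in $C_c^\infty(\R^4)$ that equals $1$ near $[0,T]\times\overline\Omega$. Since $\Box E=-\nabla\rho-\partial_tj$ and $\Box B=\curl j$, we have $\mathbf e\in L^2\cap L^{4/3}$ and $\Box\mathbf e\in W^{-1,4/3}(\R^4)$.

Choose $R/\la R\ra<c<c'<1$. Let $\chi(\tau,\xi)$ be a real even symbol of order zero that vanishes near the origin and for $|\tau|\le c|\xi|$, and equals $1$ at large frequencies with $|\tau|\ge c'|\xi|$. Put
\[
F^1=\mathsf M(v)(1-\chi(D))\mathbf e,\qquad G=\mathsf M(v)(\partial_t+\hat v\cdot\nabla_x)^{-1}\chi(D)\mathbf e .
\]
Then $F=F^1+(\partial_t+\hat v\cdot\nabla_x)G$ near $[0,T]\times\overline\Omega$. At large frequencies, $\Box$ is elliptic on the support of $1-\chi$. On the support of $\chi$, the operator $\partial_t+\hat v\cdot\nabla_x$ is elliptic, uniformly for $|v|\le R$. Let $Y=H^3(\R^3_v)\subset C_b^1$. The theorems of Mikhlin and Plancherel give
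\begin{equation}\label{reg}
F\in L^2_{loc}(\R^4;Y),\qquad F^1\in W^{1,4/3}(\R^4;Y),\qquad G\in H^1(\R^4;Y).
\end{equation}

\emph{Step 2: an adapted mollifier.} Extend $h$ and $q$ by zero to $|v|\ge R$. We work near a point $x_0\in\overline\Omega$. Choose a probability density $\kappa(a,b)\in C_c^\infty(\R^6)$ such that $x+\epsilon a\in\Omega$ on its support, for $x\in\overline\Omega$ near $x_0$ and small $\epsilon$. Put
\begin{gather*}
x'=x+\epsilon a,\qquad \delta G=G(t,x',v)-G(t,x,v),\qquad v'=v+\epsilon b+\delta G,\\
h_\epsilon(t,x,v)=\int\kappa(a,b)\,h(t,x',v')\,da\,db,
\end{gather*}
and define $\delta F^1$ and $q_\epsilon$ in the same way. View $\epsilon^{-6}\kappa(a,b)$ as a kernel in $(t,x,v,x',v')$ and use the equation for $h$. This gives
\begin{equation}\label{comm}
\cL_Fh_\epsilon-q_\epsilon=\int\big(\nabla_a\kappa\cdot\dot a+\nabla_b\kappa\cdot\dot b\big)\big(h(t,x',v')-h(t,x,v)\big)\,da\,db,
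\end{equation}
where $\epsilon\dot a=\hat v'-\hat v$ and
\[
\epsilon\dot b=F(x',v')-F(x',v)+\delta F^1-(\hat v'-\hat v)\cdot\nabla_xG(x',v)-F(x,v)\cdot\nabla_v\delta G .
\]
We could subtract $h(t,x,v)$ because constants are solutions and are preserved by the mollifier. The calculation is valid for smooth $G$, with $F^1:=F-(\partial_t+\hat v\cdot\nabla_x)G$. For fixed $\epsilon$ it passes to our $G$ by approximation in $H^1(\R^4;Y)$. It also shows that $\nabla_{x,v}h_\epsilon\in L^2$ and $\partial_th_\epsilon\in L^1$ locally, up to the boundary.

We have $|v'-v|\le C(\epsilon+\|\delta G\|_Y)$. Hence $|\dot a|+|\dot b|$ is at most a constant times
\[
\big(1+\epsilon^{-1}\|\delta G\|_Y\big)\big(1+\|F(x')\|_Y+\|F(x)\|_Y+\|\nabla_xG(x')\|_Y\big)+\epsilon^{-1}\|\delta F^1\|_Y .
\]
The difference quotients are bounded by averages of translates of $\|\nabla_xG\|_Y\in L^2$ and $\|\nabla_xF^1\|_Y\in L^{4/3}$. By \eqref{reg}, the whole expression is locally uniformly integrable as $\epsilon\to0$.

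Outside a set of $(t,x,a)$ whose measure tends to zero, $\|\delta G\|_Y\le\sqrt\epsilon$. There the map $v\mapsto v'$ is a diffeomorphism that is $C^1$-close to the identity. By Lusin's theorem, $h(t,x',v')\to h(t,x,v)$ in measure, and the same holds for $q$. Vitali's theorem and \eqref{comm} now give $h_\epsilon\to h$ and $\cL_Fh_\epsilon\to q$ in $L^1$, locally up to the boundary.

\emph{Step 3: traces.} The chain rule and Green's formula hold for the uniformly bounded functions $h_\epsilon$. Apply them to $(h_\epsilon-h_{\epsilon'})^2$. Interior cutoffs show that $h_\epsilon$ is Cauchy in $C([0,T];L^2_{loc})$, and by boundedness this holds up to $\partial\Omega$. A cutoff times $-\hat v\cdot\nabla d$ then shows that the boundary traces are locally Cauchy in $L^2((\hat v\cdot\nn)^2\,dv\,dS\,dt)$. By \eqref{Green} their limits are $\gamma_\pm h$. We pass to the limit in Green's formula for $\Theta(h_\epsilon)$ and sum over a partition of unity. This proves 1).

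\emph{Step 4: parts 2) and 3).} Mollify $(E,B)$, solve along characteristics and take a weak-$*$ limit in \eqref{Green}. This gives a solution with the $L^\infty$ bound. Part 1) gives
\[
\|h(T)\|_2^2+\|\gamma_+h\|_2^2=\|h_0\|_2^2+\|h_-\|_2^2,
\]
and hence uniqueness and the $L^2$ bound.

The class $\mathcal F$ is weak-$*$ sequentially compact. Let $F_k\rightharpoonup F$ in it, and let $h_k$ and $h$ be the solutions with fixed data. The averaging lemma lets us pass to the limit in \eqref{Green}. By uniqueness, $(h_k(T),\gamma_+h_k)\rightharpoonup(h(T),\gamma_+h)$. By the last identity all these pairs have the same $L^2$ norm, so the convergence is strong.
\end{proof}

\end{document}
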